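# Sharp minimax rates for differentially private tests of Cox regression coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hung and Yu (2026) left open the optimal separation rates for differentially private binary testing and identity testing in the Cox model. We determine both up to constant factors, for every sample size $n$, dimension $d$ and privacy level $(\epsilon,\delta)$. With $\xi=\epsilon+\delta$, the squared rates are $d/n+d^2/(n\xi)^2$ and $d^{3/2}/n+d^2/(n\xi)^2$. Both are attained in polynomial time. We also determine both rates when the covariates have bounded kurtosis, where privacy costs less. As a by-product, for $n\gtrsim d$ we remove the logarithmic factors from the best known bounds for private testing of a bounded Gaussian mean and for private signal detection in logistic regression.

## 1. Introduction

### 1.1 Setting

We use the model of Hung and Yu [HY]. There are $n$ i.i.d. records $(T,\Delta,Z)$, where $Z=\{Z(t)\}_{t\in[0,1]}$ is a covariate process in $\mathbb R^d$. Given $Z$, the event time $\widetilde T$ has hazard $\lambda_0(t)e^{\beta^\top Z(t)}$ and is independent of the censoring time. The variable $T$ is the smaller of the two times, and $\Delta$ indicates that the event was observed. Put $Y(t)=\mathbf 1\{T\ge t\}$ and

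$$
G=\int_0^1\mathbb E\big[Y(t)e^{\beta^\top Z(t)}\{Z(t)-\bar z(t)\}^{\otimes2}\big]\lambda_0(t)\,dt,
\qquad
\bar z(t)=\frac{\mathbb E[Y(t)e^{\beta^\top Z(t)}Z(t)]}{\mathbb E[Y(t)e^{\beta^\top Z(t)}]}.
$$

All coefficients lie in the Euclidean ball $\|\beta\|\le C_\beta$. The class $\mathcal P$ of [HY] consists of the models satisfying:

* **(A1)** $\sup_t\|Z(t)\|\le C_Z$, and the paths of $Z$ are $L_Z$-Lipschitz.
* **(A2)** $\mathbb P(Y(1)=1)\ge p_0$ and $\lambda_0\le C_\lambda$.
* **(A3)** The eigenvalues of $G$ lie in $[\rho_-/d,\rho_+/d]$.

Let $\mathcal P_4\subset\mathcal P$ be the subclass that also satisfies a kurtosis bound:

* **(A4)** $\mathbb E\langle v,Z(t)-\mathbb EZ(t)\rangle^4\le\kappa/d^2$ for all $t$ and all unit vectors $v$.

The uniform design used in the simulations and lower bounds of [HY] satisfies (A4).

The null hypothesis is $\beta=\beta_0$. In the *binary problem* the alternative is $\beta=\beta_1$, and we write $r=\|\beta_1-\beta_0\|$. In the *identity problem* the alternative is $\|\beta-\beta_0\|\ge r$. The baseline hazard, covariate law and censoring law are unknown. The *risk* of a test is its worst-case type I error plus its worst-case type II error over the class.

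A test is *$(\epsilon,\delta)$-private* if each of its two outputs has probabilities $p,p'$ satisfying $p\le e^\epsilon p'+\delta$ on any two datasets differing in one record. Throughout, $\xi=\epsilon+\delta$.

### 1.2 Previous results

The best bounds known to us for these problems are those of [HY].

**Binary problem** [HY, Propositions 1 and 2]. If $d\log^2(nd)\lesssim\sqrt n$, then

$$r^2\gtrsim \frac dn+\frac{d^2\log^2n}{n^2\epsilon^2}$$

suffices. The condition $r^2\gtrsim d/n+d/(n\xi)^2$ is necessary.

**Identity problem** [HY, Proposition 3, Lemma 4, Corollary 5]. If $d$ is large and $d^2\log^4(nd)\lesssim n$, then

$$r^2\gtrsim\log^4(nd)\Big(\frac{d^{3/2}}n+\frac{d^4}{n^2}+\frac{d^2}{n^{3/2}\epsilon}+\frac{d^2}{n^2\epsilon^2}\Big)$$

suffices, up to further logarithms when the threshold is estimated. The only lower bound is the non-private one, $d^{3/2}/n$.

Both gaps are posed as open problems in [HY].

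In related models, Narayanan [N], improving on [CKMUZ], showed that private Gaussian mean testing has squared rate

$$
\frac{\sqrt d}{n}+\frac{\sqrt d}{n^{3/2}\xi}+\frac1{n^2\xi^2} \tag{1}
$$

up to polylogarithmic factors. Hung [H, Theorem 3] recently proved the same rate for dense linear and binary regression with sub-Gaussian covariates, up to a cubed logarithm in the separation. The polynomial-time tests of [H] reach this rate, up to logarithms, when $\epsilon\gtrsim n^{-1/2}$. Neither paper treats the Cox model. Moreover, the normalised covariates $\sqrt d\,Z$ in $\mathcal P$ are not uniformly sub-Gaussian, and we show that this changes the rate.

### 1.3 New results

Define $\varrho$ by the following table.

| Class | Binary problem | Identity problem |
|---|---|---|
| $\mathcal P$ | $\dfrac dn+\dfrac{d^2}{n^2\xi^2}$ | $\dfrac{d^{3/2}}n+\dfrac{d^2}{n^2\xi^2}$ |
| $\mathcal P_4$ | $\dfrac dn+\dfrac{d}{n^2\xi^2}$ | $\dfrac{d^{3/2}}n+\dfrac{d^{3/2}}{n^{3/2}\xi}+\dfrac{d}{n^2\xi^2}$ |

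A lower bound needs the model constants to be compatible, since otherwise the classes can be empty. Put $B=C_ZC_\beta$ and $q=\exp(-C_\lambda e^B)$. For the lower bounds only, we assume

$$
p_0\le q,\qquad \rho_-\le qe^{-B}C_\lambda C_Z^2,\qquad \rho_+\ge e^BC_\lambda C_Z^2,\qquad\kappa\ge3C_Z^4. \tag{2}
$$

**Theorem 1.** *There are $c,C>0$, depending only on the model constants, such that the following holds in each of the four cases, for all $n,d\ge1$, $\epsilon>0$ and $\delta\ge0$.*

*(a) If $r^2\ge C\varrho$, some $(\epsilon,\delta)$-private test has risk less than $1/3$. For both problems over $\mathcal P$, and for the binary problem over $\mathcal P_4$, the test runs in time polynomial in $n$ and $d$.*

*(b) Assume (2) and $\|\beta_0\|\le C_\beta/2$. If $r^2\le c\min(1,\varrho)$, every $(\epsilon,\delta)$-private test has risk at least $1/2$.*

Running time counts real operations and random draws.

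The first row of the table settles both open problems of [HY].

* For binary testing, the privacy term in the lower bound grows by a factor $d$. The logarithms and the restriction on $d$ disappear from the upper bound.
* For identity testing, the terms $d^4/n^2$ and $d^2/(n^{3/2}\epsilon)$, all logarithms and the restrictions on $d$ disappear. What remains is necessary.

For example, at $\epsilon=d^{1/4}/\sqrt n$ our identity test attains the non-private rate $d^{3/2}/n$. The bound of [HY] is then at least $d^{7/4}\log^4(nd)/n$.

The second row shows that the binary lower bound of [HY] is sharp under bounded kurtosis. The proof of the last entry also gives the following result, which attains the lower-bound rates of [N] and [H] without logarithmic loss.

**Corollary 2.** *Suppose $n\ge Cd$, $r\le1$, and $r^2$ is at least $C$ times (1). Then an $(\epsilon,\delta)$-private test with risk less than $1/3$ exists in each of the following problems.*

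*(i) Samples from $N(\theta,I_d)$, testing $\theta=0$ against $r\le\|\theta\|\le1$.*

*(ii) Logistic regression as in [H], testing $\beta=0$ against $\|\beta\|\ge r$. Here the intercept is unknown in a fixed compact interval. The unknown covariate law is centred, has bounded sub-Gaussian norm, and has covariance eigenvalues between fixed positive constants.*

We do not know whether the last entry of the table is attainable in polynomial time. We do not treat the two-sample problem of [HY], whose rate is already known up to logarithms.

### 1.4 Methods and credit

We first pair the subjects, as in the matched-pair likelihood of Holt and Prentice [HP], and randomly thin the events. This gives i.i.d. vectors that are exactly symmetric under the null, whatever the nuisance parameters.

For $\mathcal P$ we correct a quadratic statistic by clipping its row sums. Controlling row sums is an idea of [CKMUZ, N]; see [CLPS] for general U-statistics. A search over dyadic scales also appears in [H]. To avoid logarithms we take an exponential average over Gaussian perturbations, in the spirit of randomised smoothing [CRK].

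For $\mathcal P_4$ we maximise a penalised empirical sine transform. Sine transforms are a classical tool for testing symmetry [FM].

The lower bounds use the coupling argument of [ASZ], the likelihood expansion of [HY], and a transport inequality that goes back to Marton [M]. That inequality was applied to private testing in [K] and [H].

**Notation.** Write $[y]_a^b=\min(b,\max(a,y))$. Constants $c,C$ may change from line to line and never depend on $n,d,\epsilon,\delta$. For functions and random variables, $\|\cdot\|_p$ is the $L^p$ norm.

## 2. Private tests and stable functions

Call a function of the dataset *$K$-stable* if changing one record changes it by at most $K$. For a given testing problem, call a $[0,1]$-valued function $f$ *good* if:

* $f$ is $\xi/20$-stable;
* $\mathbb Ef\le0.1$ under every null law;
* $\mathbb Ef\ge0.9$ under every alternative.

The next lemma is essentially from [ASZ].

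**Lemma 3.** *The rejection probability of an $(\epsilon,\delta)$-private test is $\xi$-stable. Conversely, if $f$ is good, the test that rejects with probability $0.05+0.9f$ is $(\epsilon,\delta)$-private and has risk at most $0.28$.*

*Proof.* If $p\le e^\epsilon p'+\delta$ and $p\le1$, then $p-p'\le1-e^{-\epsilon}+\delta\le\xi$.

In the converse, each output has probability at least $1/20$ on every dataset. Hence $p\le p'+\epsilon/20+\delta\le e^\epsilon p'+\delta$. Each error is at most $0.05+0.09$. ∎

**Lemma 4.** *Let $S(D,\omega)$ be a statistic using independent randomness $\omega$. Suppose its standard deviation is at most $K_1$ under all hypotheses, and $\mathbb E_\omega|S(D,\omega)-S(D',\omega)|\le K_2$ for all neighbouring $D,D'$. If $\mathbb ES=0$ under the null and $\mathbb ES\ge K:=60(K_1+K_2/\xi)$ under the alternative, then $f=\mathbb E_\omega[3S/K-1]_0^1$ is good.*

*Proof.* The function $f$ is $3K_2/K$-stable, and $3K_2/K\le\xi/20$. By Chebyshev's inequality, $|S-\mathbb ES|\le K/3$ with probability at least $1-1/400$. ∎

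## 3. Reduction to a test of symmetry

Any law $P$ of a random vector $X$ can be written as

$$P(dx)=(1+b(x))\,Q(dx).$$

Here $Q$ is the average of the laws of $X$ and $-X$, and $b$ is odd with $|b|\le1$. An even function has the same mean under $P$ and $Q$. An odd function $k$ has $P$-mean $\int kb\,dQ$. We write $\mu=\mathbb EX=\int x\,b(x)\,Q(dx)$ and take norms of $b$ with respect to $Q$.

From two records we build one vector $X$. Suppose one subject $i$ has an observed event at a time $t=T_i\le1$, and the other subject $j$ has $T_j>t$. Then, with probability $e^{-B-\beta_0^\top Z_i(t)}\le1$, set

$$X=\frac{Z_i(t)-Z_j(t)}{2C_Z}.$$

In every other case set $X=0$. On arbitrary datasets we first project the covariates onto the ball of radius $C_Z$, so that $\|X\|\le1$ always.

**Lemma 5.** *Take a model in $\mathcal P$ and put $\theta=C_Z(\beta-\beta_0)$. For every unit vector $v$,*

$$b(x)=\tanh\langle\theta,x\rangle,\qquad \frac cd\le\mathbb E\langle v,X\rangle^2\le\frac Cd .$$

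*Moreover, $\|\mu\|\ge c\|\theta\|/d$ and $\|b\|_2\le C\sqrt d\,\|\mu\|$. In $\mathcal P_4$ we also have $\mathbb E\langle v,X\rangle^4\le C/d^2$ and $\|b\|_4\le C\sqrt d\,\|\mu\|$.*

*Proof.* Given $Z$, the observed event time has sub-density $\mathbb E[Y(t)\mid Z]\,\lambda_0(t)e^{\beta^\top Z(t)}$.

Suppress the argument $t$, and put $w_i=e^{(\beta-\beta_0)^\top Z_i}$ and $W=(Z_1-Z_2)/(2C_Z)$. The two choices of the failing subject are disjoint and exchangeable. So for $k\ge0$ with $k(0)=0$,

$$\mathbb Ek(X)=2e^{-B}\int_0^1\mathbb E[Y_1Y_2\,w_1\,k(W)]\,\lambda_0\,dt .$$

Exchanging the subjects gives the same formula for $\mathbb Ek(-X)$, with $w_2$ in place of $w_1$. Therefore

$$
\int k\,dQ=e^{-B}\int_0^1\mathbb E[Y_1Y_2(w_1+w_2)k(W)]\,\lambda_0\,dt. \tag{3}
$$

Since $2w_1/(w_1+w_2)=1+\tanh\langle\theta,W\rangle$, the formula for $b$ follows.

Both $w_1+w_2$ and $e^{\beta^\top(Z_1+Z_2)}$ lie between positive constants. By independence,

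$$
\mathbb E\big[Y_1Y_2e^{\beta^\top(Z_1+Z_2)}\langle v,Z_1-Z_2\rangle^2\big]
=2\,\mathbb E[Ye^{\beta^\top Z}]\;\mathbb E\big[Ye^{\beta^\top Z}\langle v,Z-\bar z\rangle^2\big].
$$

Also $p_0e^{-B}\le\mathbb E[Ye^{\beta^\top Z}]\le e^B$. So (3) shows that $\mathbb E\langle v,X\rangle^2$ is within constant factors of $v^\top Gv$, and (A3) gives the second-moment bounds.

Under (A4), $\mathbb E\langle v,Z_1-Z_2\rangle^4\le16\kappa/d^2$. Then (3) and $\lambda_0\le C_\lambda$ give the fourth-moment bound.

Finally, $|\langle\theta,x\rangle|\le2B$ on the unit ball, so

$$\langle\theta,\mu\rangle=\int\langle\theta,x\rangle\tanh\langle\theta,x\rangle\,dQ\ge c\|\theta\|^2/d.$$

This bounds $\|\mu\|$ from below. The bounds on $b$ now follow from $|b(x)|\le|\langle\theta,x\rangle|$. ∎

We apply this construction to disjoint pairs of records, using independent uniform variables for the thinning. With those variables fixed, one record affects only one vector. A good function of the vectors, averaged over the thinning, is therefore a good function of the records.

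In Theorem 1(a) we may assume $r\le2C_\beta$, since otherwise there is no alternative. The hypothesis $r^2\ge C\varrho$ then lets us assume that $n/d$ exceeds any prescribed constant. In the identity problem the same holds for $n/d^{3/2}$.

## 4. Upper bounds for binary testing

Form $m=\lfloor n/2\rfloor$ vectors $X_i$. Let $v=(\beta_1-\beta_0)/r$ and

$$S=\sum_{i=1}^m[\langle v,X_i\rangle]_{-\tau}^{\tau}.$$

Take $\tau=1$ for $\mathcal P$. Take $\tau=A/\sqrt d$ for $\mathcal P_4$, with $A$ a large constant.

Write $V=\langle v,x\rangle$. In both cases Lemma 5 gives $\int V^2\mathbf 1\{|V|\le\tau\}\,dQ\ge c/d$. For $\mathcal P_4$ this holds because the omitted part is at most $\tau^{-2}\int V^4dQ\le C/(A^2d)$.

Under the null, $\mathbb ES=0$. Under the alternative,

$$\mathbb ES=m\int[V]_{-\tau}^\tau\tanh(C_ZrV)\,dQ\ge cmr/d.$$

Lemma 4, with $K_1=C\sqrt{m/d}$ and $K_2=2\tau$, applies once

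$$r\ge C\Big(\sqrt{d/m}+\frac{d\tau}{m\xi}\Big).$$

This proves Theorem 1(a) for both binary problems.

## 5. Identity testing over $\mathcal P$ in polynomial time

**Proposition 6.** *Fix $M\ge1$ and let $m\ge d^{3/2}$. We observe $2m$ i.i.d. vectors in the unit ball with $\mathbb EXX^\top\preceq(M/d)I$. The null hypothesis is $b=0$. The alternative is*

$$\|b\|_2\le M\sqrt d\,\|\mu\|,\qquad \|\mu\|^2\ge C\Big(\frac1{m\sqrt d}+\frac1{m^2\xi^2}\Big).$$

*If $C=C(M)$ is large enough, a good function exists. The associated test runs in time $O(m^3d^3)$.*

Take $m=\lfloor n/4\rfloor$. Lemma 5 verifies the hypotheses and gives $\|\mu\|\ge cr/d$. So the proposition implies Theorem 1(a) for identity testing over $\mathcal P$.

*Proof.* Let $A$ be a large constant depending on $M$. Constants written $C_M$ depend on $M$ but not on $A$. Put

$$\ell=\log(Ad),\qquad\tau_0=A\big(\sqrt m\,d^{-1/4}+1/\xi\big).$$

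Fix a scale $\tau\ge\tau_0$, and set

$$s=\frac{\tau}{8\sqrt\ell},\qquad a_\tau=\frac{m}{\sqrt d\,\tau^2}\le A^{-2}.$$

We have $\tau\ge A\sqrt d$ and $\ell\le2\sqrt{Ad}$. So for $A$ large,

$$
\ell\ge1,\qquad 8\ell\le\tau,\qquad 128M\ell m\le d\tau^2. \tag{4}
$$

**Step 1: the statistic at scale $\tau$.** Split the sample into halves $(X_{1i})_{i\le m}$ and $(X_{2i})_{i\le m}$, with sums $S_1$ and $S_2$. Let $g_1,g_2$ be independent $N(0,I_d)$ vectors and put $u_k=S_k+sg_k$. With $h(y)=y-[y]_{-\tau}^\tau$, define

$$
H=\sum_{i=1}^mh(\langle X_{2i},u_1\rangle)+\sum_{i=1}^mh(\langle X_{1i},u_2\rangle),
\qquad
\Psi=\langle S_1,S_2\rangle-H,
$$

$$
\chi=\Big[\frac{64\Psi}{\tau^2}-1\Big]_0^1,
\qquad
f_\tau=\frac1\ell\log\mathbb E_g\,e^{\ell\chi}\in[0,1].
$$

**Step 2: $f_\tau$ is $320/\tau$-stable.** By symmetry, suppose $D'$ is obtained from $D$ by replacing a vector $x$ of the first half with $x'$. Put $w=x'-x$, so $\|w\|\le2$.

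Let $\Psi',\chi'$ be the values at $(D',g_1-w/s,g_2)$. This shift leaves $u_1$ and $u_2$ unchanged. Hence

$$
\begin{aligned}
\Psi'-\Psi&=\langle w,S_2\rangle-h(\langle x',u_2\rangle)+h(\langle x,u_2\rangle)\\
&=[\langle x',u_2\rangle]_{-\tau}^\tau-[\langle x,u_2\rangle]_{-\tau}^\tau-s\langle w,g_2\rangle .
\end{aligned}
$$

It follows that $|\chi'-\chi|\le64\tau^{-2}(2\tau+s|\langle w,g_2\rangle|)$.

Let $\nu$ be the law with density $e^{\ell\chi}/\mathbb E_ge^{\ell\chi}$ with respect to the law of $(g_1,g_2)$. This density is at most $e^\ell$. For a unit vector $v$ and $t>0$, Jensen's inequality gives

$$t\,\mathbb E_\nu|\langle v,g_k\rangle|\le\log\mathbb E_\nu e^{t|\langle v,g_k\rangle|}\le\ell+\log2+t^2/2.$$

Taking $t=2\sqrt\ell$ yields $\mathbb E_\nu|\langle w,g_k\rangle|\le4\sqrt\ell$.

The Gaussian change-of-variables formula gives

$$e^{\ell\{f_\tau(D')-f_\tau(D)\}}=\mathbb E_\nu\exp\Big\{\ell(\chi'-\chi)+\frac{\langle w,g_1\rangle}s-\frac{\|w\|^2}{2s^2}\Big\}.$$

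Apply Jensen's inequality again and use $s\sqrt\ell=\tau/8$:

$$f_\tau(D)-f_\tau(D')\le\frac{64}{\tau^2}\big(2\tau+4s\sqrt\ell\big)+\frac4{s\sqrt\ell}+\frac2{s^2\ell}=\frac{192}\tau+\frac{128}{\tau^2}\le\frac{320}\tau .$$

Exchanging $D$ and $D'$ completes the step.

**Step 3: moment bounds when $m\|\mu\|\le\tau/2$.** The covariance $\Sigma$ of $X$ satisfies $\Sigma\preceq(M/d)I$ and $\operatorname{tr}\Sigma\le1$. Thus

$$
\mathbb E\langle S_1,S_2\rangle=m^2\|\mu\|^2,\qquad
\operatorname{Var}\langle S_1,S_2\rangle=m^2\operatorname{tr}\Sigma^2+2m^3\mu^\top\Sigma\mu\le2Ma_\tau\tau^4. \tag{5}
$$

Fix $x$ in the unit ball. Let $\zeta=\langle x,u_1-m\mu\rangle$ and $t=8\ell/\tau\le1$. Using $e^y\le1+y+y^2$ for $|y|\le1$, and then (4),

$$\mathbb Ee^{\pm t\zeta}\le\exp\big(t^2mM/d+t^2s^2/2\big)\le e^\ell.$$

Now $|h(\langle x,u_1\rangle)|\le(|\zeta|-\tau/2)_+$, and $y_+^2\le t^{-2}e^{ty}$ for all $y$. Therefore

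$$\mathbb E\,h(\langle x,u_1\rangle)^2\le2t^{-2}e^{\ell-4\ell}\le\tau^2e^{-3\ell}.$$

Given $u_1$, the terms $h(\langle X_{2i},u_1\rangle)$ are i.i.d. Since $h$ is odd, Cauchy–Schwarz bounds the square of their mean by $\|b\|_2^2\int h(\langle x,u_1\rangle)^2\,Q(dx)$. The other sum in $H$ has the same law. Consequently,

$$
\mathbb EH^2\le4\big(m+m^2\|b\|_2^2\big)\tau^2e^{-3\ell}. \tag{6}
$$

**Step 4: the null.** Here $b=0$ and $\mu=0$. On the event $\langle S_1,S_2\rangle\le\tau^2/128$, the inequality $\chi>0$ forces $|H|>\tau^2/128$. On this event,

$$f_\tau\le\log\big(1+e^\ell\,\mathbb P_g(\chi>0)\big)\le e^\ell\,\mathbb P_g\big(|H|>\tau^2/128\big).$$

By (5), (6) and $e^{2\ell}\ge\sqrt d$,

$$
\mathbb Ef_\tau\le128^2\big(2Ma_\tau+4me^{-2\ell}/\tau^2\big)\le C_Ma_\tau. \tag{7}
$$

**Step 5: alternatives with $\tau/4\le m\|\mu\|\le\tau/2$.** Here $\mathbb E\langle S_1,S_2\rangle\ge\tau^2/16$. So $\chi=1$ unless $|H|$, or the deviation of $\langle S_1,S_2\rangle$ from its mean, exceeds $\tau^2/64$. Jensen's inequality gives $f_\tau\ge\mathbb E_g\chi$. Using (5), (6) and $m^2\|b\|_2^2\le M^2d\tau^2/4$, we get

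$$
1-\mathbb Ef_\tau\le64^2\Big(2Ma_\tau+\frac{4\sqrt d\,a_\tau+M^2d}{(Ad)^3}\Big)\le\frac{C_M}{A^2}. \tag{8}
$$

**Step 6: combining the scales.** Use the scales $\tau=2^j\tau_0\le4m$, $j\ge0$. Let $\bar f=\min(1,\sum_\tau f_\tau)$.

By Step 2, $\bar f$ is $640/\tau_0$-stable. By (7), its null mean is at most $C_M/A^2$, because the $a_\tau$ decrease geometrically.

For $C$ large, every alternative has $\tau_0/4\le m\|\mu\|\le m$. Some scale then satisfies the hypothesis of Step 5, and (8) gives $\mathbb E\bar f\ge1-C_M/A^2$.

**Step 7: computation.** Define $\hat f_\tau$ by replacing $\mathbb E_g$ with an average over $N=\lceil e^{2\ell}\tau^2\rceil$ independent draws. The logarithm is 1-Lipschitz on $[1,\infty)$. So on every dataset,

$$\mathbb E|\hat f_\tau-f_\tau|\le e^\ell/\sqrt N\le1/\tau.$$

Let $\hat f=\min(1,\sum_\tau\hat f_\tau)$, and let $f$ be its expectation over the draws. Then $|f-\bar f|\le2/\tau_0$ on every dataset, so $f$ is $644/\tau_0$-stable. Since $1/\tau_0\le\min(1,\xi)/A$, the function $f$ is good for $A$ large.

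The algorithm computes $\hat f$ and rejects with probability $0.05+0.9\hat f$. Its overall rejection probability is exactly $0.05+0.9f$. Each draw costs $O(md)$ operations, and there are $O(m^2d^2)$ draws in total. ∎

## 6. Identity testing under bounded kurtosis

In this section the vectors are scaled so that their one-dimensional projections are of order one.

**Proposition 7.** *Fix $M\ge1$. We observe $m$ i.i.d. vectors with $\|\langle v,X\rangle\|_4\le M$ for all unit $v$. The null hypothesis is $b=0$. With $\alpha=\|\mu\|$, the alternative is*

$$\|b\|_4\le M\alpha,\qquad\alpha^2\ge C\Big(\frac{\sqrt d}m+\frac{\sqrt d}{m^{3/2}\xi}+\frac1{m^2\xi^2}\Big).$$

*If $C=C(M)$ is large enough and $m\ge Cd$, a good function exists.*

Apply this to the $m=\lfloor n/2\rfloor$ vectors $\sqrt d\,X_i$ of Section 3. Lemma 5 verifies the hypotheses and gives $\alpha\ge cr/\sqrt d$. This proves the last case of Theorem 1(a).

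The proof needs two lemmas. The first says that exponential multipliers turn a biased sign into a location shift, with only a second-order loss.

**Lemma 8.** *Let $\sigma$ be a random sign with mean $b$, and let $R$ be an independent standard exponential variable. Let $L$ be standard Laplace, and put $a=(1-4b^2)_+$. Then $\mathbb E\varphi(\sigma R)\ge\mathbb E\varphi(b+aL)$ for every convex Lipschitz $\varphi$.*

*Proof.* By symmetry assume $b\ge0$. If $a=0$, the claim is Jensen's inequality. So assume $b<1/2$.

Both variables have mean $b$. By the standard characterisation of the convex order, it suffices to treat $\varphi=|\cdot-y|$ for $y\in\mathbb R$. Direct calculation gives

$$
\mathbb E|\sigma R-y|=\begin{cases}y-b+(1+b)e^{-y},&y\ge0,\\ b-y+(1-b)e^{y},&y\le0,\end{cases}
$$

$$\mathbb E|b+aL-y|=|y-b|+ae^{-|y-b|/a}\le|y-b|+ae^{-|y-b|}.$$

For $y\le0$ and for $y\ge b$, the claim follows from $(1\mp b)e^{\pm b}\ge1-b^2\ge a$.

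For $0<y<b$, put $w=b-y\le1/2$. Since $e^w\ge e^{-w}+2w$, the difference of the two expectations is at least

$$(1-b^2)e^w-2w-(1-4b^2)e^{-w}\ge b^2(3e^{-w}-2w)\ge0.$$

This proves the lemma. ∎

**Lemma 9.** *Let $(W_i,k_i)_{i\le m}$ be i.i.d., with $\|W_i\|\le M\sqrt d$ and $k_i\in L^2$. Let $\eta_i$ be uniform signs, independent of each other and of these pairs. Let $\phi$ be $\sin$ or $\cos$. Let $\hat u$ be any square-integrable random vector, possibly depending on all these variables. Put $K=M\sqrt{md}\,\|k_1\|_2\,(\mathbb E\|\hat u\|^2)^{1/2}$ and $F(u)=\mathbb E[k_1\phi(\langle W_1,u\rangle)]$. Then*

$$
\Big|\mathbb E\sum_i\eta_ik_i\phi(\langle W_i,\hat u\rangle)\Big|\le K,
\qquad
\Big|\mathbb E\Big[\sum_ik_i\phi(\langle W_i,\hat u\rangle)-mF(\hat u)\Big]\Big|\le2K .
$$

*Proof.* We use the contraction principle with an offset [MZ]. If $|p(u)-p(u')|\le|\tilde p(u)-\tilde p(u')|$ for all $u,u'$, then for any function $J$ and a uniform sign $\eta$,

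$$\mathbb E\sup_u\{J(u)+\eta p(u)\}\le\mathbb E\sup_u\{J(u)+\eta\tilde p(u)\}.$$

Indeed, the left side equals $\frac12\sup_{u,u'}\{J(u)+J(u')+|p(u)-p(u')|\}$, and the right side has the same form.

Applying this one index at a time gives, for $\gamma>0$,

$$
\mathbb E\sup_u\Big\{\pm\sum_i\eta_ik_i\phi(\langle W_i,u\rangle)-\gamma\|u\|^2\Big\}
\le\frac{\mathbb E\|\sum_i\eta_ik_iW_i\|^2}{4\gamma}
\le\frac{M^2md\,\|k_1\|_2^2}{4\gamma}.
$$

Evaluate at $\hat u$ and optimise over $\gamma$ to get the first bound.

For the second bound, symmetrise with an independent copy of the sample. The expected penalised supremum of the centred sum is then at most the left side above with $2k_i$ in place of $k_i$. Conclude in the same way. ∎

*Proof of Proposition 7.*

**Step 1: truncation.** Replace $X$ by $0$ when $\|X\|>2M^3\sqrt d$. This event has probability at most $1/(4M^4)$. The operation preserves symmetry under the null. Under the alternative, Hölder's inequality shows that it moves the mean by at most $M\|b\|_4/(2M^2)\le\alpha/2$. After replacing $M$ by $2M^3$, we may therefore assume $\|X\|\le M\sqrt d$.

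**Step 2: the statistic.** Put $A=2M^2$ and $\lambda=AM\sqrt{2md}$. For $x=(x_1,\dots,x_m)$ and $y\in\mathbb R^m$, define

$$\Phi_x(y)=\max_{u\in\mathbb R^d}\Big\{\sum_{i=1}^my_i\sin\langle x_i,u\rangle-\lambda\|u\|^2\Big\}.$$

As a function of $y$, this is convex, Lipschitz and even. Draw independent standard exponentials $R_i$ and uniform signs $\eta_i$. With products taken coordinatewise, set

$$S=\Phi_X(R)-\Phi_X(\eta R).$$

Replacing $X_i$ changes $S$ by at most $4R_i$. Deleting the $i$th term changes it by at most $2R_i$, so the Efron–Stein inequality gives $\operatorname{Var}S\le8m$. Under the null, $\Phi_X(\eta R)=\Phi_{\eta X}(R)$ has the law of $\Phi_X(R)$, so $\mathbb ES=0$.

By Lemma 4, it remains to show that under the alternative

$$
\mathbb ES\ge60\big(\sqrt{8m}+4/\xi\big). \tag{9}
$$

**Step 3: comparison with a shift.** Represent $X_i=\sigma_iW_i$, where $W_i\sim Q$ and $\sigma_i$ is a sign with conditional mean $b_i=b(W_i)$. Let $a_i=(1-4b_i^2)_+$. Let the $L_i$ be i.i.d. standard Laplace variables, independent of $W$.

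Then $\Phi_X(R)=\Phi_W(\sigma R)$, while $\Phi_X(\eta R)$ has the law of $\Phi_W(L)$. Apply Lemma 8 one coordinate at a time, conditionally on $W$. Since $\Phi_W$ is even and $L$ is symmetric,

$$
\mathbb ES\ge\mathbb E\Big[\tfrac12\Phi_W(aL+b)+\tfrac12\Phi_W(aL-b)-\Phi_W(L)\Big]. \tag{10}
$$

Let $\hat u$ be a measurable maximiser for $\Phi_W(L)$, and put $z_i=\langle W_i,\hat u\rangle$. Comparing with $u=0$ gives $\lambda\|\hat u\|^2\le\sum_iL_i\sin z_i$. In particular $\hat u$ is square-integrable. Lemma 9 with $k_i=|L_i|$ then gives

$$
\mathbb E\|\hat u\|^2\le A^{-2}. \tag{11}
$$

Let $v=\mu/\alpha$, $V_i=\langle v,W_i\rangle$ and $0<t\le1/A$. Bound the first two maxima in (10) from below by their values at $\hat u+tv$ and $\hat u-tv$. The addition formula for the sine gives

$$
\mathbb ES\ge\mathbb E\sum_ib_i\sin(tV_i)\cos z_i-\mathbb E\sum_iL_i\{1-a_i\cos(tV_i)\}\sin z_i-\lambda t^2. \tag{12}
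$$

**Step 4: the terms of (12).** We have $0\le1-a_i\cos(tV_i)\le4b_i^2+t^2V_i^2/2$. By Lemma 9 and (11), the second expectation is at most $C_M\sqrt{md}\,(\alpha^2+t^2)$ in absolute value.

For the first expectation, note that $\mathbb E[b_1V_1]=\alpha$. Use $|\sin y-y|\le|y|^3/6$, $1-\cos y\le y^2/2$ and Hölder's inequality. For each fixed $u$ they give

$$F(u):=\mathbb E\big[b_1\sin(tV_1)\cos\langle W_1,u\rangle\big]\ge t\alpha\Big(1-\frac{M^4t^2}6-\frac{M^4\|u\|^2}2\Big).$$

By (11) and $t\le1/A$, we get $\mathbb EF(\hat u)\ge t\alpha/2$. Also $\|b_1\sin(tV_1)\|_2\le M^2\alpha t$. By Lemma 9, the first expectation in (12) is therefore at least $m\alpha t/2-C_M\sqrt{md}\,\alpha t$.

Altogether, for some $C_1=C_1(M)$,

$$\mathbb ES\ge\tfrac12m\alpha t-C_1\sqrt{md}\,(t^2+\alpha^2).$$

Choose $t=c_1\min(1,\alpha\sqrt{m/d})$, where $c_1=\min\{1/A,1/(8C_1)\}$. Then $C_1\sqrt{md}\,t^2\le m\alpha t/8$. Since $\alpha\le M$, we also have $C_1\sqrt{md}\,\alpha^2\le m\alpha t/8$ once $m/d$ is large enough. Hence

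$$\mathbb ES\ge\frac{c_1}4\min\Big(m\alpha,\ \frac{m^{3/2}\alpha^2}{\sqrt d}\Big).$$

By the assumed lower bound on $\alpha$, both entries of the minimum exceed any prescribed multiple of $\sqrt m+1/\xi$ when $C$ is large. This proves (9). ∎

*Proof of Corollary 2.* (i) The law $N(\theta,I_d)$ has $\mu=\theta$ and $b(x)=\tanh\langle\theta,x\rangle$. For $\|\theta\|\le1$, Proposition 7 applies with $M=3$.

(ii) From two observations $(Z_1,Y_1)$ and $(Z_2,Y_2)$ with $Y_i\in\{0,1\}$, form $X=(Y_1-Y_2)(Z_1-Z_2)$. Its projections have bounded fourth moments.

Given the covariates, the odds of $(Y_1,Y_2)=(1,0)$ against $(0,1)$ are $e^{\beta^\top(Z_1-Z_2)}$. As in Lemma 5, this gives $b(x)=\tanh(\beta^\top x/2)$. Hence $\|b\|_4\le C\min(1,\|\beta\|)$.

By [H, Lemma 6], $\|\mathbb E[Z\tanh Y]\|\ge c\min(1,\|\beta\|)$ in this model. Since $\mathbb EZ=0$, we have $\mu=2\,\mathbb E[Z\tanh Y]/\tanh(1)$. So Proposition 7 applies. ∎

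## 7. Lower bounds

We prove Theorem 1(b). By taking $c$ small, we may assume that $r$ is below any fixed constant. In particular, $r\le C_\beta/2$.

**Two designs.** Let $\lambda_0\equiv C_\lambda$, censor at time $1$, and take time-constant covariates $Z=C_ZU$. We use two laws for $U$:

* the *cube*, uniform on $\{\pm d^{-1/2}\}^d$;
* the *cross*, uniform on $\{\pm e_1,\dots,\pm e_d\}$ for an orthonormal basis $(e_j)$.

Both are symmetric with covariance $I/d$. For $\|\beta\|\le C_\beta$ we have $q\le\mathbb E[Y(t)\mid Z]\le1$, and

$$v^\top Gv=C_\lambda\int_0^1\min_{y\in\mathbb R}\mathbb E\big[Y(t)e^{\beta^\top Z}(v^\top Z-y)^2\big]\,dt.$$

So the eigenvalues of $G$ lie between $qe^{-B}C_\lambda C_Z^2/d$ and $e^BC_\lambda C_Z^2/d$. By (2), both designs give models in $\mathcal P$. The cube has $\mathbb E\langle v,U\rangle^4\le3/d^2$ for unit $v$, so it gives models in $\mathcal P_4$.

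Let $P_\theta$ be the law of the uncensored pair $(Z,\widetilde T)$ when $C_Z(\beta-\beta_0)=\theta$. Let $f$ be the rejection probability of a private test. By Lemma 3, $f$ is a $\xi$-stable function of $n$ such pairs. For a mixture $\bar P$ of alternative product laws, call $\bar Pf-P_0^nf$ the *advantage*. The risk is at least one minus the advantage.

**Two bounds on the advantage.** Coupling the records one by one gives

$$
P_\theta^nf-P_0^nf\le n\xi\,\mathrm{TV}(P_\theta,P_0). \tag{13}
$$

Next put $w=\min(1,\xi\sqrt n)$. Hoeffding's lemma and its bounded-differences version give $\log P_0^ne^{t(f-P_0^nf)}\le t^2w^2/8$. The Donsker–Varadhan inequality, optimised over $t>0$, then yields

$$
\bar Pf-P_0^nf\le w\sqrt{\mathrm{KL}(\bar P\,\|\,P_0^n)/2}. \tag{14}
$$

**Likelihood ratios.** Put $x=\langle\theta,U\rangle$ and $y=\langle\theta',U\rangle$. The likelihood ratio is

$$\mathcal L_\theta=\frac{dP_\theta}{dP_0}=\exp\{x-(e^x-1)E\},\qquad E=C_\lambda e^{\beta_0^\top Z}\widetilde T.$$

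Under $P_0$, the variable $E$ is standard exponential and independent of $U$. So for small $x$ and $y$,

$$
\mathbb E_0[\mathcal L_\theta\mathcal L_{\theta'}\mid U]=\frac1{1-(1-e^{-x})(1-e^{-y})}=1+xy-\tfrac12xy(x+y)+O(x^4+y^4). \tag{15}
$$

In particular, $\mathbb E_0[(\mathcal L_\theta-1)^2\mid U]\le Cx^2$. Hence

$$\mathrm{TV}(P_\theta,P_0)\le C\,\mathbb E|x|,\qquad \mathrm{KL}(P_\theta\|P_0)\le C\,\mathbb Ex^2.$$

**Two-point bounds.** Fix any $\theta$ with $\|\theta\|=C_Zr$.

For the cube, $\mathbb Ex^2=C_Z^2r^2/d$. By (13) and (14), the advantage is at most

$$
Cr\min\big(\sqrt{n/d},\ n\xi/\sqrt d\big). \tag{16}
$$

For the cross, choose $e_1$ parallel to $\theta$. Then $x\ne0$ with probability only $1/d$, so $\mathbb E|x|=C_Zr/d$. By (13), the advantage is at most

$$
Cr\,n\xi/d. \tag{17}
$$

These bounds apply to both the binary and the identity problem. They hold even if the test knows the two laws, as the definition of the binary rate in [HY] allows.

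**A mixture bound for identity testing.** Use the cube, and draw $\theta$ uniformly from $\{\pm C_Zr/\sqrt d\}^d$. Let $\bar P$ be the resulting mixture of the laws $P_\theta^n$, and let $\theta'$ be an independent copy of $\theta$.

The cubic term in (15) has mean zero because $U$ is symmetric. Therefore

$$
\begin{aligned}
1+\chi^2(\bar P\|P_0^n)
&=\mathbb E_{\theta,\theta'}\big(\mathbb E_0\mathcal L_\theta\mathcal L_{\theta'}\big)^n
\le\mathbb E_{\theta,\theta'}\exp\Big(\frac{n\langle\theta,\theta'\rangle}d+\frac{Cnr^4}{d^2}\Big)\\
&=e^{Cnr^4/d^2}\cosh^d\!\Big(\frac{nC_Z^2r^2}{d^2}\Big)
\le\exp\Big(\frac{Cnr^4}{d^2}+\frac{Cn^2r^4}{d^3}\Big).
\end{aligned}
$$

Use $\mathrm{KL}\le\log(1+\chi^2)$ in (14). If $n<d$, the advantage is at most $Cr^2$. If $n\ge d$, it is at most

$$
Cr^2\min\Big(\frac n{d^{3/2}},\ \frac{n^{3/2}\xi}{d^{3/2}}\Big). \tag{18}
$$

**Conclusion.** Every term in the table is covered by one of these bounds:

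* (16) covers $d/n$ and $d/(n\xi)^2$, in both classes;
* (17) covers $d^2/(n\xi)^2$, in $\mathcal P$;
* the mixture bound covers $d^{3/2}/n$ and $d^{3/2}/(n^{3/2}\xi)$, for identity testing in both classes.

Each $\varrho$ is at most three times its largest term. If $r^2\le c\min(1,\varrho)$ with $c$ small, the bound for that term makes the advantage at most $1/2$. The risk is then at least $1/2$. This completes the proof of Theorem 1. ∎
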